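\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tp}{\mathrm{top}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Free $G$-algebras and exact crossed products]{Free $G$-algebras and the classification of exact crossed products}
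\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary locally compact group $G$, we prove that every $G$-$C^*$-algebra is a quotient of an equivariantly projective one. We deduce that every exact crossed-product functor commutes with inductive limits. For second countable $G$ we classify all exact crossed-product functors: they correspond to certain endomorphism-invariant ideals in the maximal crossed product of one separable $G$-algebra. We also determine when equivariant completely positive maps out of this algebra always lift. For discrete $G$ this happens exactly when $C^*_{\max}(G)$ has the lifting property. These results answer questions of Buss, Echterhoff, and Willett.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact group. A \emph{crossed-product functor} assigns to each $G$-algebra $A$ a completion $A\rtimes_\mu G$ of $C_c(G,A)$, in a norm between the reduced and the maximal one, so that equivariant $*$-homomorphisms descend. Each such functor has an assembly map
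\[
\as^\mu_A\colon K_*^{\tp}(G;A)\to K_*(A\rtimes_{\max}G)\to K_*(A\rtimes_\mu G).
\]
The counterexamples of Higson, Lafforgue, and Skandalis \cite{HLS} to the bijectivity of $\as^r_A$ exploit the non-exactness of $\rtimes_r$. Baum, Guentner, and Willett \cite{BGW} therefore proposed to restate the Baum--Connes conjecture using the smallest exact Morita compatible functor, which we denote by $\rtimes_{\E_M}$. The choice of functor has become more pressing now that the classical conjecture is known to fail with trivial coefficients \cite{OAI,Yu}.

Buss, Echterhoff, and Willett \cite{BEW} constructed the smallest exact functor $\rtimes_{\E(\mu)}$ dominating a given $\rtimes_\mu$. Their erratum obtains $\rtimes_{\E_M}$ from $\rtimes_\E:=\rtimes_{\E(r)}$ by stabilization. The norm of $\rtimes_{\E(\mu)}$ is a supremum over all equivariant surjections $C\to A$, and it is attained whenever $C$ is equivariantly projective. For discrete $G$ such $C$ exist, by \cite[Proposition 2.4]{PST} and \cite[Proposition 5.7]{BEW}. A description of $\rtimes_{\E_M}$ for discrete groups in terms of tensor products was given by Kranz and Siebenand \cite{KS}. We address the following questions.
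\begin{itemize}
\item[{\bf Q1.}] For non-discrete $G$, is every $G$-algebra a quotient of one with good lifting properties? (See \cite[Section 5]{BEW}.)
\item[{\bf Q2.}] Does $\rtimes_\E$ commute with inductive limits? (In \cite[Question 7.2]{BEW} this is listed as a consequence of injectivity of $\rtimes_\E$, were that to hold.)
\item[{\bf Q3.}] Can one describe $\rtimes_\E$, and indeed all exact functors, concretely?
\item[{\bf Q4.}] For non-compact $G$, are there non-trivial $G$-algebras out of which all equivariant completely positive contractions lift? (See \cite[Remark 5.4]{BEW}.)
\end{itemize}

In Section \ref{sec-free} we answer Q1 with no hypothesis on $G$.

\begin{theorem}[see Theorem \ref{thm-free}]
Every $G$-algebra is an equivariant quotient of an equivariantly projective $G$-algebra. If $G$ is second countable, there is a separable equivariantly projective $G$-algebra $U$ that maps onto every separable $G$-algebra.
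\end{theorem}

The difficulty is that a freely generated action of a non-discrete group is not continuous. One has to impose a modulus of continuity on the generators, and then lift it with no loss at all. We do this by infinitely many norm relations, chosen so that a gluing argument in the style of Arveson \cite{Arv} applies. Loring and Shulman \cite{LS} lift norm relations by related methods in the absence of a group.

Section \ref{sec-exact} answers Q2 and Q3. The second statement below is modelled on Birkhoff's description of varieties of algebras by fully invariant ideals.

\begin{theorem}[see Theorems \ref{thm-cont} and \ref{thm-class}]
Every exact crossed-product functor commutes with inductive limits. For second countable $G$, the exact crossed-product functors are in bijection with the closed ideals of $U\rtimes_{\max}G$ that vanish in $U\rtimes_rG$ and are invariant under all equivariant endomorphisms of $U$.
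\end{theorem}

As a further consequence, the assembly maps for $\rtimes_\E$ and $\rtimes_{\E_M}$ are classical assembly maps, with coefficients in ideals of $U$ (Corollary \ref{cor-BC}).

Section \ref{sec-lift} answers Q4. The lifting property in that question is called the ELP.

\begin{theorem}[see Theorem \ref{thm-elp} and Corollary \ref{cor-ex}]
For a countable discrete group $G$, the algebra $U$ has the ELP if and only if $C^*_{\max}(G)$ has the lifting property. The algebra $U$ has the ELP for all second countable amenable groups and for $\SL_2(\R)$. It does not have the ELP for $\SL_3(\R)$, although $C^*_{\max}(\SL_3(\R))$ is nuclear.
\end{theorem}

These lifts are exactly equivariant, in contrast to the asymptotically equivariant lifts studied in \cite{FGT}.

Our results are structural, and they fall short of the problem that motivates the subject. We neither prove nor disprove the reformulated conjecture or its injectivity half. We return to this in Section \ref{sec-q}.

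\medskip\noindent
{\bf Conventions:} A \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. The actions on $A$ and $B$ are written $\alpha$ and $\beta$. For $f\in C_c(G)$ and $b\in B$ we put $f*b=\int_Gf(g)\beta_g(b)\,dg$, using left Haar measure. We write $B^+$ for the unitization, and ``ccp'' for contractive and completely positive. A $G$-algebra $C$ is \emph{equivariantly projective} if every equivariant $*$-homomorphism $C\to B/J$ lifts to an equivariant $*$-homomorphism $C\to B$. References to \cite{BEW} use the numbering of the arXiv version with its erratum. We use none of the statements put in doubt there.

\section{Free $G$-algebras}\label{sec-free}

In this section $G$ is any locally compact group. We first introduce the relations that will be imposed on generators.

\begin{definition}
A \emph{smoothing sequence} is a sequence $\mathbf f=(f_n)_{n\ge1}$ of non-negative functions in $C_c(G)$, each of integral one, such that
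\[
\|f_m-f_n*f_m\|_1\le4^{-n}\qquad\text{for all }m<n.
\]
For an element $b$ of a $G$-algebra, put
\[
T_0b=b,\qquad T_nb=2^n(b-f_n*b)\quad(n\ge1),\qquad N_{\mathbf f}(b)=\sup_{n\ge0}\|T_nb\|.
\]
We call $b$ \emph{smooth} if $\|T_nb\|\to0$.
\end{definition}

The smooth elements form a linear subspace, on which $N_{\mathbf f}$ is a norm. Equivariant $*$-homomorphisms commute with each $T_n$, so they do not increase $N_{\mathbf f}$. For all $b$ we have
\begin{equation}\label{eq-smooth}
\|T_n(f_m*b)\|\le2^{-n}\|b\|\qquad(m<n).
\end{equation}
In particular $f_m*b$ is always smooth.

Smoothing sequences are constructed inductively, by taking $f_n$ with small enough support around the identity. Given a contraction $b$, we can arrange at the same time that $\|b-f_n*b\|\le2^{-n}$. Thus \emph{every contraction $b$ satisfies $N_{\mathbf f}(b)\le1$ for some $\mathbf f$}.

Until Definition \ref{def-free} we fix $\mathbf f$ and write $N=N_{\mathbf f}$.

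\begin{lemma}\label{lem-smooth}
Let $b$ be an element of a $G$-algebra.
\begin{enumerate}
\item If $b$ is smooth, then $N(f_m*b-b)\to0$ as $m\to\infty$.
\item If $N(b)\le1$, then $S_Mb:=\frac1M\sum_{m=M+1}^{2M}f_m*b$ satisfies
\[
\|S_Mb-b\|\le2^{-M}\qquad\text{and}\qquad N(S_Mb)\le1+4/M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|f_m*b-b\|=2^{-m}\|T_mb\|$ and $\|T_n\|\le2^{n+1}$. Therefore
\begin{equation}\label{eq-low}
\|T_n(f_m*b-b)\|\le2^{n+1-m}\|T_mb\|\qquad(0\le n\le m).
\end{equation}
For $n>m$, the left hand side is at most $2^{-n}\|b\|+\|T_nb\|$ by \eqref{eq-smooth}. Together these bounds give (1).

Suppose now that $N(b)\le1$. The first inequality in (2) holds because $\|f_m*b-b\|\le2^{-m}$. Fix $n$. By \eqref{eq-smooth} and \eqref{eq-low}, $\|T_n(f_m*b)\|$ is at most $1$ if $m<n$, and at most $1+2^{n+1-m}$ if $m\ge n$. Since $\sum_{m\ge n}2^{n+1-m}=4$, averaging over $m$ gives the second inequality.
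\end{proof}

The next lemma is a form of \cite[Lemma 1.4]{Kas} without countability assumptions.

\begin{lemma}\label{lem-unit}
Let $q\colon B\to B/J$ be an equivariant quotient map. Then $J$ has an approximate unit $(e_\lambda)$ of positive contractions such that $[e_\lambda,b]\to0$ for all $b\in B$, and $\beta_g(e_\lambda)-e_\lambda\to0$ uniformly for $g$ in compact sets. For $a,b\in B$ and $f\in C_c(G)$, any such approximate unit satisfies
\begin{gather}
f*(e_\lambda be_\lambda)-e_\lambda(f*b)e_\lambda\to0,\label{eq-conv}\\
\limsup_\lambda\|a+e_\lambda(b-a)e_\lambda\|\le\max\{\|q(a)\|,\|b\|\}.\label{eq-glue}
\end{gather}
\end{lemma}

\begin{proof}
Let $(u_\lambda)$ be any approximate unit of $J$, and let $K\subseteq G$ be compact. The functions $g\mapsto\beta_g(u_\lambda)-u_\lambda$ form a bounded net tending strictly to zero in $C(K,J)$. Likewise $[u_\lambda,b]$ tends strictly to zero in $J$. Bounded strictly null nets in a $C^*$-algebra are weakly null. By the Hahn--Banach theorem, convex combinations from the tails of $(u_\lambda)$ give the required net. Formula \eqref{eq-conv} is immediate from its almost invariance.

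For \eqref{eq-glue}, put $v_\lambda=(1-e_\lambda^2)^{1/2}\in B^+$, and choose $a'\in a+J$ with $\|a'\|=\|q(a)\|$. The net $(v_\lambda)$ is asymptotically central and $v_\lambda(a-a')\to0$. Hence $a+e_\lambda(b-a)e_\lambda$ is asymptotic to $v_\lambda a'v_\lambda+e_\lambda be_\lambda$. This is the compression of $a'\oplus b$ by an isometry, which proves the bound.
\end{proof}

\begin{lemma}\label{lem-step}
Let $q\colon B\to B/J$ be an equivariant quotient map and $\eta>0$. Let $y,y'\in B$ be self-adjoint and smooth, with $N(y)<1$ and $N(q(y'))<1$. Then there is a self-adjoint smooth $z\in B$ such that
\[
q(z)=q(y'),\qquad N(z)<1,\qquad\|z-y\|<\|q(y-y')\|+\eta.
\]
\end{lemma}

\begin{proof}
Put $d=y-y'$. By Lemma \ref{lem-smooth}(1) we can fix $m$ such that $w=f_m*d-d$ satisfies $N(w)<\min\{\eta,1-N(y)\}$. With $(e_\lambda)$ as in Lemma \ref{lem-unit}, define
\[
z_\lambda=y'+f_m*(e_\lambda de_\lambda).
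\]
This is self-adjoint and $q(z_\lambda)=q(y')$. For $n>m$, \eqref{eq-smooth} gives
\[
\|T_nz_\lambda\|\le\|T_ny'\|+2^{-n}\|d\|.
\]
So $z_\lambda$ is smooth, and there is $n_0$, independent of $\lambda$, such that $\|T_nz_\lambda\|\le1/2$ for all $n>n_0$.

Now fix $n\le n_0$. By \eqref{eq-conv}, $T_nz_\lambda$ is asymptotic to $T_ny'+e_\lambda T_n(f_m*d)e_\lambda$. Apply \eqref{eq-glue} with
\[
a=T_ny',\qquad b=T_n(y'+f_m*d)=T_n(y+w).
\]
We obtain
\[
\limsup_\lambda\|T_nz_\lambda\|\le\max\{N(q(y')),\,N(y)+N(w)\}<1.
\]
Only finitely many $n$ are involved, so $N(z_\lambda)<1$ for all large $\lambda$.

Finally, $z_\lambda-y$ is asymptotic to $-d+e_\lambda(f_m*d)e_\lambda$. Applying \eqref{eq-glue} with $a=-d$ and $b=w$ gives
\[
\limsup_\lambda\|z_\lambda-y\|\le\max\{\|q(d)\|,\|w\|\}<\|q(d)\|+\eta.
\]
Take $z=z_\lambda$ for $\lambda$ large.
\end{proof}

\begin{proposition}\label{prop-lift}
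Let $q\colon B\to B/J$ be an equivariant quotient map. Every self-adjoint $x\in B/J$ with $N(x)\le1$ has a self-adjoint lift $y\in B$ with $N(y)\le1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-smooth}(2), we can choose integers $M_k$ so that the elements $x_k=(1+5/M_k)^{-1}S_{M_k}x$ satisfy $\|x_k-x\|\le2^{-k}$ and $N(x_k)<1$. Applying the same formula to a self-adjoint lift of $x$ gives a self-adjoint smooth lift of $x_k$.

Put $x_0=0$ and $y_0=0$. Lemma \ref{lem-step} inductively provides self-adjoint smooth lifts $y_k$ of $x_k$ with
\[
N(y_k)<1,\qquad\|y_k-y_{k-1}\|<\|x_k-x_{k-1}\|+2^{-k}.
\]
The $y_k$ converge to a self-adjoint lift $y$ of $x$. Each $T_n$ is bounded, so $N(y)\le1$.
\end{proof}

\begin{definition}\label{def-free}
Let $X$ be a set, and let a smoothing sequence $\mathbf f^x$ be given for each $x\in X$. A family $(b_x)_{x\in X}$ in a $G$-algebra $B$ is \emph{admissible} if each $b_x$ is self-adjoint and $N_{\mathbf f^x}(b_x)\le1$.

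Consider the free non-unital $*$-algebra on self-adjoint symbols $c_{x,g}$, for $x\in X$ and $g\in G$, with the action $h\cdot c_{x,g}=c_{x,hg}$. An admissible family defines an equivariant $*$-homomorphism $c_{x,g}\mapsto\beta_g(b_x)$. The \emph{free $G$-algebra} $U_X$ is the Hausdorff completion for the supremum of the resulting $C^*$-seminorms. We write $c_x=c_{x,e}$.
\end{definition}

The supremum is finite because the $b_x$ are contractions, and it is $G$-invariant. For every $n$ we have
\[
\|c_{x,g}-c_x\|\le2^{1-n}+\|f^x_n(g^{-1}\,\cdot\,)-f^x_n\|_1,
\]
since the corresponding inequality holds for each admissible family. Hence the action on $U_X$ is continuous.

The norm of any element of $U_X$ is the supremum of the norms of its images, so $(c_x)$ is itself admissible. Thus \emph{equivariant $*$-homomorphisms $U_X\to B$ correspond bijectively to admissible families in $B$}. In particular, if $Y\subseteq X$, then $U_Y$ is an equivariant retract of $U_X$: send $c_x$ to zero for $x\notin Y$.

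If $G$ is second countable, we fix one smoothing sequence whose supports shrink to the identity, use it for every $x\in\N$, and put $U:=U_\N$.

\begin{theorem}\label{thm-free}
Each $U_X$ is equivariantly projective and equivariantly contractible, and every $G$-algebra is an equivariant quotient of some $U_X$. If $G$ is second countable, then $U$ is separable and every separable $G$-algebra is an equivariant quotient of $U$.
\end{theorem}

\begin{proof}
Admissible families lift by Proposition \ref{prop-lift}, which proves projectivity. The endomorphisms $c_x\mapsto tc_x$, for $t\in[0,1]$, form an equivariant homotopy from zero to the identity.

Given $A$, let $X$ be its set of self-adjoint contractions. For $a\in X$ choose $\mathbf f^a$ with $N_{\mathbf f^a}(a)\le1$. Then $c_a\mapsto a$ defines a surjection $U_X\to A$.

Let $G$ be second countable. Then $U$ is generated by countably many separable orbits, so it is separable. Let $(a_i)$ be a dense sequence in the self-adjoint part of a separable $G$-algebra $A$. The elements $f_m*a_i$ are smooth, and $f_m*a_i\to a_i$ as $m\to\infty$. Suitable non-zero multiples of them form a countable admissible family that generates $A$.
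\end{proof}

\section{Exact crossed products}\label{sec-exact}

We recall what we need from \cite{BEW}. For an invariant ideal $I\subseteq A$, let $I\rtimes_{\mu,A}G$ be the closure of $C_c(G,I)$ in $A\rtimes_\mu G$. The functor $\rtimes_\mu$ is \emph{half-exact} if this ideal is always the kernel of $A\rtimes_\mu G\to(A/I)\rtimes_\mu G$. By \cite[Theorem 3.5]{BEW}, half-exact functors are exact. By \cite[Proposition 5.2]{BEW}, the $\E(\mu)$-norm is the quotient norm coming from any equivariantly projective cover. Theorem \ref{thm-free} therefore gives the following formula for all groups and all coefficients.

\begin{corollary}\label{cor-formula}
Let $G$ be locally compact. Every $G$-algebra has the form $A=U_X/I$, and for every crossed-product functor $\rtimes_\mu$ we then have
\[
A\rtimes_{\E(\mu)}G=\frac{U_X\rtimes_\mu G}{I\rtimes_{\mu,U_X}G}.
\]
In particular $A\rtimes_\E G=(U_X\rtimes_rG)/(I\rtimes_rG)$. \qed
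\end{corollary}

An exact functor need not preserve inclusions, but every functor preserves retracts. Free algebras supply enough retracts to prove continuity.

\begin{theorem}\label{thm-cont}
Let $\rtimes_\mu$ be an exact crossed-product functor for a locally compact group $G$. For every directed system $(A_i,\phi_{ji})$ of $G$-algebras, the canonical map
\[
\varinjlim\,(A_i\rtimes_\mu G)\to(\varinjlim A_i)\rtimes_\mu G
\]
is an isomorphism. This applies in particular to $\rtimes_\E$ and $\rtimes_{\E_M}$.
\end{theorem}

\begin{proof}
Let $A=\varinjlim A_i$, with canonical maps $\phi_i\colon A_i\to A$. The map in question has dense range. So it suffices to show that
\begin{equation}\label{eq-cont}
\inf_{j\ge i}\|\phi_{ji}\circ F\|_\mu\le\|\phi_i\circ F\|_\mu
\end{equation}
for all $i$ and all $F$ in the algebraic tensor product $C_c(G)\odot A_i$.

Let $X$ be the set of pairs $(i,a)$, where $a\in A_i$ is a self-adjoint contraction. To each pair attach a smoothing sequence $\mathbf f$ with $N_{\mathbf f}(a)\le1$. Let $C=U_X$, and let $C_j$ be the free algebra on the pairs with $i\le j$. The $C_j$ form an increasing family of equivariant retracts of $C$, with dense union. Define equivariant surjections
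\[
\pi_j\colon C_j\to A_j,\quad c_{(i,a)}\mapsto\phi_{ji}(a),\qquad
\pi\colon C\to A,\quad c_{(i,a)}\mapsto\phi_i(a).
\]

The kernels $I_j$ of $\pi_j$ increase with $j$ and lie in $I=\ker\pi$. Their union is dense in $I$. Indeed, given $c\in I$ and $\eta>0$, choose $c'\in C_j$ with $\|c-c'\|<\eta$. Then $\|\pi(c')\|<\eta$. So for some $k\ge j$ we have $\|\pi_k(c')\|<\eta$, and $c$ is within $2\eta$ of $I_k$.

Lift $F$ to $\widetilde F\in C_c(G)\odot C_i$, and let $\eta>0$. By exactness, $\|\phi_i\circ F\|_\mu$ is the distance from $\widetilde F$ to $C_c(G,I)$ in $C\rtimes_\mu G$. The union of the spaces $C_c(G)\odot I_j$ is $L^1$-dense in $C_c(G,I)$. Hence there are $j\ge i$ and $F'\in C_c(G)\odot I_j$ with
\[
\|\widetilde F+F'\|_{C\rtimes_\mu G}<\|\phi_i\circ F\|_\mu+\eta.
\]
As $C_j$ is a retract of $C$, the left hand side equals the norm of $\widetilde F+F'$ in $C_j\rtimes_\mu G$. Applying $\pi_j$ shows that it is at least $\|\phi_{ji}\circ F\|_\mu$. This proves \eqref{eq-cont}.
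\end{proof}

For the rest of this section $G$ is second countable. For a functor $\rtimes_\mu$, put
\[
\kk_\mu(A)=\ker(A\rtimes_{\max}G\to A\rtimes_\mu G).
\]
Call a closed ideal $\kk$ of $U\rtimes_{\max}G$ \emph{fully invariant} if $(\phi\rtimes G)(\kk)\subseteq\kk$ for every equivariant endomorphism $\phi$ of $U$.

\begin{theorem}\label{thm-class}
The assignment $\rtimes_\mu\mapsto\kk_\mu(U)$ is a bijection from the exact crossed-product functors for $G$ onto the fully invariant ideals contained in $\kk_r(U)$. It reverses order, and so does its inverse. The functor corresponding to $\kk$ is
\[
A\mapsto(A\rtimes_{\max}G)/\kk(A),
\]
where $\kk(A)$ is the closed ideal generated by the sets $(\phi\rtimes G)(\kk)$, for all equivariant $*$-homomorphisms $\phi\colon U\to A$. For any functor $\rtimes_\mu$, the ideal $\kk_\mu(U)$ corresponds to $\rtimes_{\E(\mu)}$.
\end{theorem}

\begin{proof}
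Let $q\colon A\to A/I$ be an equivariant quotient map. Since $\rtimes_{\max}$ is exact,
\[
\frac{A\rtimes_\mu G}{I\rtimes_{\mu,A}G}=\frac{(A/I)\rtimes_{\max}G}{(q\rtimes G)(\kk_\mu(A))}.
\]
Hence $\rtimes_\mu$ is half-exact, or equivalently exact, if and only if
\begin{equation}\label{eq-onto}
(q\rtimes G)(\kk_\mu(A))=\kk_\mu(A/I)\qquad\text{for all such }q.
\end{equation}

By functoriality, $\kk_\mu(U)$ is fully invariant, and it lies in $\kk_r(U)$. Suppose that two exact functors agree on $U$. By \eqref{eq-onto} and Theorem \ref{thm-free}, they agree on all separable $G$-algebras. Every $G$-algebra is the inductive limit of its separable invariant subalgebras, so they agree everywhere by Theorem \ref{thm-cont}. The assignment is therefore injective.

Now let $\kk\subseteq\kk_r(U)$ be fully invariant. Functoriality of $\rtimes_r$ gives $\kk(A)\subseteq\kk_r(A)$. For equivariant $\psi\colon A\to B$, the map $\psi\rtimes G$ sends $\kk(A)$ into $\kk(B)$. So the displayed formula defines a crossed-product functor.

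If $\psi$ is surjective, then every equivariant map $U\to B$ factors through $\psi$. Thus $(\psi\rtimes G)(\kk(A))$ is a closed ideal containing the generators of $\kk(B)$, and it equals $\kk(B)$. By \eqref{eq-onto} the functor is exact. Full invariance gives $\kk(U)=\kk$, so the assignment is surjective.

The statement about order is clear from the formulas. Finally, Corollary \ref{cor-formula} with $I=0$ gives $\kk_{\E(\mu)}(U)=\kk_\mu(U)$.
\end{proof}

Informally, $A\rtimes_\E G$ arises from $A\rtimes_{\max}G$ by imposing all identities that hold in the reduced crossed product of the free $G$-algebra.

We next turn to assembly. The functor $K_*^{\tp}(G;-)$ has six-term exact sequences for all equivariant extensions, and the maximal assembly map commutes with their boundary maps; see \cite{GHT} and \cite{BGW}.

\begin{corollary}\label{cor-BC}
Let $A=U/I$ be a separable $G$-algebra. The boundary maps give a commutative diagram
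\[
\begin{CD}
K_*^{\tp}(G;A)@>{\as^\E_A}>>K_*(A\rtimes_\E G)\\
@V{\cong}VV@VV{\cong}V\\
K_{*+1}^{\tp}(G;I)@>{\as^r_I}>>K_{*+1}(I\rtimes_rG).
\end{CD}
\]
If instead $U/I\cong A\otimes\K(L^2(G))$, with the action $\alpha\otimes\operatorname{Ad}\lambda$, the same holds with $\E_M$ in place of $\E$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor-formula}, the extension of maximal crossed products maps onto the extension
\[
0\to I\rtimes_rG\to U\rtimes_rG\to A\rtimes_\E G\to0.
\]
This gives commutativity. The vertical maps are isomorphisms because $U$ is equivariantly contractible.

For the last claim, \cite[Appendix B]{BEW} shows that the canonical isomorphism of maximal crossed products descends to
\[
(A\rtimes_{\E_M}G)\otimes\K(L^2(G))\cong(A\otimes\K(L^2(G)))\rtimes_\E G.
\]
Maximal assembly is natural for equivariant Morita equivalences. Hence this isomorphism identifies $\as^{\E_M}_A$ with $\as^\E_{A\otimes\K(L^2(G))}$.
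\end{proof}

\section{Lifting completely positive maps}\label{sec-lift}

In this section $G$ is second countable, and Hilbert modules carry continuous compatible $G$-actions. The following terminology is from \cite[Definition 5.3 and Remark 5.4]{BEW}.

\begin{definition}
A $G$-algebra $C$ has the \emph{equivariant lifting property} (ELP) if every equivariant ccp map $C\to B/J$ has an equivariant ccp lift $C\to B$. It has the \emph{weak equivariant lifting property} (WELP) if such lifts exist for equivariant $*$-homomorphisms $C\to B/J$.
\end{definition}

Equivariantly projective algebras clearly have the WELP. We will compare the two properties by lifting Hilbert modules.

\begin{definition}
Let $q\colon B\to D=B/J$ be an equivariant quotient map of separable $G$-algebras. A \emph{lift} of a separable Hilbert $D$-module $E$ is a separable Hilbert $B$-module $\widetilde E$ such that
\[
\widetilde E\otimes_qD=\widetilde E/\widetilde EJ
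\]
is equivariantly isomorphic to $E$. We say that \emph{modules lift for $G$} if a lift exists for all such $q$ and $E$.
\end{definition}

A continuous function $k\colon G\to B$ is of \emph{positive type} if all matrices $[\beta_{g_i}(k(g_i^{-1}g_j))]_{i,j}$ are positive. By \cite[Proposition 2.3]{AD}, these are exactly the functions $g\mapsto\langle\xi,g\xi\rangle$ with $\xi$ a vector in a Hilbert $B$-module. The closed invariant submodule generated by $\xi$ is determined by $k$ up to isomorphism. We call it the \emph{cyclic module} of $k$.

\begin{theorem}\label{thm-elp}
The following are equivalent:
\begin{enumerate}
\item modules lift for $G$;
\item for every equivariant surjection $B\to D$ of separable $G$-algebras, every positive type function $G\to D$ lifts to a positive type function $G\to B$;
\item every separable $G$-algebra with the WELP has the ELP;
\item $U$ has the ELP;
\item every separable $G$-algebra is an equivariant quotient of a separable $G$-algebra with the ELP.
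\end{enumerate}
If $G$ is discrete, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item every ccp map from $C^*_{\max}(G)$ to a quotient $C^*$-algebra has a ccp lift, that is, $C^*_{\max}(G)$ has the lifting property.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Lift the cyclic module of the function, and then lift its generating vector.

(2)$\Rightarrow$(1). Let $(\xi_n)$ be dense in the unit ball of $E$. Let $\K=\K(\ell^2(\N))$, with matrix units $e_{ij}$ and the trivial action. The vector $\xi=\sum_n2^{-n}\xi_n\otimes e_{1n}$ generates the Hilbert $D\otimes\K$-module $E\otimes e_{11}\K$. Lift $g\mapsto\langle\xi,g\xi\rangle$ to a positive type function $G\to B\otimes\K$, and let $F$ be its cyclic module. The cyclic module is determined by its function, so $F$ is a lift of $E\otimes e_{11}\K$. Then $F(1\otimes e_{11})$ is a lift of $E$.

(1)$\Rightarrow$(3). This is an equivariant version of the dilation argument in \cite[Theorem 13.1.3]{BO}. Let $C$ be separable with the WELP, and let $\phi\colon C\to D=B/J$ be equivariant and ccp. Passing to invariant subalgebras, we may assume that $B$ and $D$ are separable.

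The unital extension $\phi^+\colon C^+\to D^+$ is completely positive. Its Stinespring module $E=C^+\otimes_{\phi^+}D^+$ carries an equivariant $*$-homomorphism $\rho\colon C\to\Lin(E)$. The vector $\xi=1\otimes1$ is invariant and satisfies $\langle\xi,\xi\rangle=1$ and $\phi(c)=\langle\xi,\rho(c)\xi\rangle$. Thus $E=D^+\oplus E'$ equivariantly, with $\xi=(1,0)$. Choose a lift $\widetilde E'$ of $E'$ to $B^+$, and put $\widetilde E=B^+\oplus\widetilde E'$.

The map $\K(\widetilde E)\to\K(E)$ is a surjection of separable $C^*$-algebras. By \cite[Proposition 3.12.10]{Ped}, its extension $\Lin(\widetilde E)\to\Lin(E)$ is surjective. It restricts to a surjection $\Lin(\widetilde E)_c\to\Lin(E)_c$ between the subalgebras of $G$-continuous elements. Indeed, if $S$ lifts $T\in\Lin(E)_c$ and $f\in C_c(G)$, then the strict integral $f*S$ is $G$-continuous and lifts $f*T$. Such elements $f*T$ are dense in $\Lin(E)_c$.

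Since $\rho$ takes values in $\Lin(E)_c$, the WELP gives an equivariant ccp lift $\widetilde\rho\colon C\to\Lin(\widetilde E)_c$. Compressing $\widetilde\rho$ to the summand $B^+$ gives an equivariant ccp map $C\to B^+$ that lifts $\phi$. It takes values in $B$ because $\phi$ takes values in $D$.

(3)$\Rightarrow$(4)$\Rightarrow$(5) follows from Theorem \ref{thm-free}.

(5)$\Rightarrow$(1). Given $q\colon B\to D=B/J$ and $E$, regard $E$ as a Hilbert $D^+$-module. Let $A=\K(D^+\oplus E)$, and let $\phi\colon A\to D^+$ be the compression to the first summand. Choose an equivariant surjection $\pi\colon C\to A$, where $C$ is separable with the ELP. Let $\psi\colon C\to B^+$ be an equivariant ccp lift of $\phi\circ\pi$, and let $F=C\otimes_\psi B^+$ be its Stinespring module. Then
\[
F/FJ\cong C\otimes_{\phi\circ\pi}D^+\cong D^+\oplus E,
\]
where the second isomorphism is $c\otimes d\mapsto\pi(c)(d,0)$.

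Let $\widetilde E\subseteq F$ be the preimage of $E$. It is a closed invariant submodule, and its inner products lie in $B$. It contains $FJ$, so $\widetilde EJ=FJ$. Hence $\widetilde E$ is a lift of $E$.

Now let $G$ be discrete. Recall that positive definite functions from $G$ to a $C^*$-algebra correspond to completely positive maps on $C^*_{\max}(G)$.

(2)$\Rightarrow$(6). Let $\Phi\colon C^*_{\max}(G)\to B/J$ be ccp. We may assume that $B$ is separable, and we give it the trivial action. Positive type functions are then positive definite functions. So $\Phi$ has a completely positive lift $\Psi$. Put $b=\Psi(1)$ and $h(t)=\max\{1,t\}^{-1/2}$. The image of $h(b)\in B^+$ in the quotient is $1$, and $h(b)\Psi(\cdot)h(b)$ is a ccp lift.

(6)$\Rightarrow$(2). Let $k\colon G\to D$ be of positive type, and denote the action on $D$ by $\beta$ as well. Write $\delta_g$ for the canonical unitaries, and put $\Phi(g)=k(g)\delta_g\in D\rtimes_rG$. Since
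\[
\Phi(g_i^{-1}g_j)=\delta_{g_i}^*\,\beta_{g_i}(k(g_i^{-1}g_j))\,\delta_{g_j},
\]
the function $\Phi$ is positive definite. By (6) and rescaling, it lifts to a positive definite function $\Psi\colon G\to B\rtimes_rG$. Let $P\colon B\rtimes_rG\to B$ be the canonical conditional expectation, and put $\widetilde k(g)=P(\Psi(g)\delta_g^*)$. Then $\widetilde k$ lifts $k$, and
\[
\big[\beta_{g_i}(\widetilde k(g_i^{-1}g_j))\big]_{i,j}=\big[P(\delta_{g_i}\Psi(g_i^{-1}g_j)\delta_{g_j}^*)\big]_{i,j}\ge0.
\]
So $\widetilde k$ is of positive type.
\end{proof}

To treat non-discrete groups we need a version of Arveson's closure theorem \cite{Arv}. His gluing formula does not preserve equivariance of maps, but a twisted form of it preserves positive type.

\begin{lemma}\label{lem-closed}
Let $q\colon B\to D$ be an equivariant surjection. Suppose that positive type functions $k_n\colon G\to D$ have positive type lifts and converge to $k$ uniformly on compact sets. Then $k$ has a positive type lift.
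\end{lemma}

\begin{proof}
Let $l,l'\colon G\to B$ be of positive type. Take $(e_\lambda)$ as in Lemma \ref{lem-unit} and $v_\lambda=(1-e_\lambda^2)^{1/2}$, and define
\[
l_\lambda(g)=e_\lambda l(g)\beta_g(e_\lambda)+v_\lambda l'(g)\beta_g(v_\lambda).
\]
If $l$ and $l'$ come from vectors $\xi$ and $\xi'$, then $l_\lambda$ comes from $\xi e_\lambda\oplus\xi'v_\lambda$. So $l_\lambda$ is of positive type, and $q\circ l_\lambda=q\circ l'$.

On a compact set $K$, the function $l_\lambda-l$ is uniformly asymptotic to $v_\lambda(l'-l)v_\lambda$. As $(l'-l)(K)$ is compact, it follows that
\[
\limsup_\lambda\sup_K\|l_\lambda-l\|\le\sup_K\|q\circ l'-q\circ l\|.
\]

Choose increasing compact sets $K_n$ whose interiors cover $G$. After passing to a subsequence we may assume $\sup_{K_n}\|k_{n+1}-k_n\|<2^{-n}$. By the above, we can inductively choose positive type lifts $l_n$ of $k_n$ with $\sup_{K_n}\|l_{n+1}-l_n\|<2^{-n}$. Their limit is the required lift.
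\end{proof}

A closed subgroup $H\subseteq G$ is \emph{co-amenable} if the quasi-regular representation on $L^2(G/H)$ has almost invariant unit vectors. Lattices are co-amenable, and so is the trivial subgroup of an amenable group.

\begin{proposition}\label{prop-sub}
Let $H\subseteq G$ be a closed subgroup. If modules lift for $G$, then they lift for $H$. The converse holds if $H$ is co-amenable.
\end{proposition}

\begin{proof}
For an $H$-algebra or an $H$-equivariant Hilbert module $V$, let $\Ind V$ be the space of continuous functions $\zeta\colon G\to V$ such that $\zeta(gh)=h^{-1}\zeta(g)$ for $h\in H$ and $\|\zeta\|\in C_0(G/H)$. The group $G$ acts by left translation. A partition of unity argument shows that $\Ind$ preserves surjections, and that evaluation at the identity is an $H$-equivariant surjection $\mathrm{ev}\colon\Ind V\to V$.

Suppose that modules lift for $G$. Let $q\colon B\to D$ be a surjection of separable $H$-algebras, and let $E$ be a separable Hilbert $D$-module. Choose a lift $F$ of $\Ind E$ to $\Ind B$. Since $q\circ\mathrm{ev}=\mathrm{ev}\circ\Ind q$, we have
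\[
(F\otimes_{\mathrm{ev}}B)\otimes_qD\cong\Ind E\otimes_{\mathrm{ev}}D\cong E.
\]
So $F\otimes_{\mathrm{ev}}B$ is a lift of $E$.

Conversely, suppose that $H$ is co-amenable and that modules lift for $H$. Let $q\colon B\to D$ be a surjection of separable $G$-algebras. Let $k(g)=\langle\xi,g\xi\rangle$ be of positive type, with cyclic module $E$ over $D$. Choose an $H$-equivariant lift $F$ of $E$. Then $\Ind F$ is a $G$-equivariant Hilbert module over $\Ind B\cong C_0(G/H)\otimes B$, and it lifts $\Ind E\cong C_0(G/H)\otimes E$. Hence
\[
\Ind F\otimes_{C_0(G/H)\otimes B}\big(L^2(G/H)\otimes B\big)
\]
is a lift of $L^2(G/H)\otimes E$.

It follows that $g\mapsto\langle\eta,g\eta\rangle k(g)$ has a positive type lift for every $\eta\in L^2(G/H)$. For a sequence of almost invariant unit vectors $\eta$, these functions converge to $k$ uniformly on compact sets. By Lemma \ref{lem-closed}, condition (2) of Theorem \ref{thm-elp} holds for $G$.
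\end{proof}

\begin{corollary}\label{cor-ex}
The algebra $U$ has the ELP if $G$ is amenable, or if $G$ has a lattice that is a free group, as $\SL_2(\R)$ does. It does not have the ELP if $G$ is $\SL_n(\Z)$ or $\SL_n(\R)$ with $n\ge3$. For the latter groups, the WELP is strictly weaker than the ELP.
\end{corollary}

\begin{proof}
The full $C^*$-algebra of a countable free group has the lifting property \cite[Theorem 13.1.3]{BO}, and so does that of the trivial group. The first claim follows from Theorem \ref{thm-elp} and Proposition \ref{prop-sub}.

By a theorem of Ioana, Spaas, and Wiersma \cite{ISW}, $C^*_{\max}(\SL_n(\Z))$ does not have the lifting property for $n\ge3$. So modules do not lift for $\SL_n(\Z)$, and by Proposition \ref{prop-sub} they do not lift for $\SL_n(\R)$. Theorem \ref{thm-elp} shows that $U$ fails the ELP, whereas it has the WELP by Theorem \ref{thm-free}.
\end{proof}

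\begin{remark}
The algebra $C^*_{\max}(\SL_3(\R))$ is separable and nuclear, so it has the lifting property. Discreteness therefore cannot be dropped from the last part of Theorem \ref{thm-elp}. It enters the proof through the conditional expectation $P$.
\end{remark}

\section{Some Questions}\label{sec-q}

\begin{question}
Is $\as^{\E_M}_A$ injective for every discrete group and every separable coefficient algebra?
\medskip

The classical assembly map can fail to be injective, even for $A=\C$ \cite{OAI}. By Corollary \ref{cor-BC}, the question asks whether it is nevertheless injective for the ideals $I\subseteq U$ with $U/I$ of the form $A\otimes\K(\ell^2(G))$. We have not been able to exploit this reduction.
\end{question}

\begin{question}
Suppose that $G$ is countable and that some non-zero separable $G$-algebra has the ELP. Must $C^*_{\max}(G)$ have the lifting property?
\medskip

Theorem \ref{thm-elp} gives this when the algebra maps onto every separable $G$-algebra.
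\end{question}

\begin{question}
For which connected Lie groups do modules lift?
\medskip

By Proposition \ref{prop-sub}, this class contains the amenable groups and $\SL_2(\R)$. It excludes every group that contains $\SL_3(\Z)$ as a closed subgroup.
\end{question}

\end{document}
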